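\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dom}{dom}
\allowdisplaybreaks

\begin{document}
\title{Sharp Wasserstein fourth moment bounds on Hilbert-Poisson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound, in terms of fourth moments, the quadratic Wasserstein distance between a Hilbert-valued Poisson functional with finite chaos expansion and a Gaussian element. On a single chaos the constant is universal, and the resulting rate is optimal for every covariance operator and every order of the chaos. A second bound, in the $4$-Wasserstein distance, allows infinite chaos expansions. As an application we find the exact rate of the Brownian approximation of a Poisson process in Besov-Liouville spaces.
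\end{abstract}
\maketitle

\section{Introduction}

The fourth moment theorem on the Poisson space, due to D\"obler and Peccati \cite{DP} and refined in \cite{DVZ,Zh}, controls the distance from a multiple Poisson integral to a Gaussian by the square root of its fourth cumulant. Bourguin, Campese and Dang \cite[Theorem 3]{BCD} gave a version for random elements of a Hilbert space $K$, in a distance $d_3$ whose test functions have three bounded derivatives in Hilbert-Schmidt norm. In \cite[Remark 1]{BCD} they ask whether the Wasserstein distance can be used instead, and expect a negative answer. The question has since become more pressing: distances of the type of $d_3$ do not metrize convergence in law in infinite dimension \cite{BBCP}.

In this paper we determine what the fourth moment says about the Wasserstein distance. Let $F$ belong to a $K$-valued Poisson chaos, let $\lambda_i$ be the eigenvalues of its covariance operator, and let $Z$ be Gaussian with the same covariance. The excess $\kappa=\E|F|^4-\E|Z|^4$ splits along the eigenbasis into nonnegative terms $\kappa_{ij}$. We prove that
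\begin{equation}\label{intro}
W_2(F,Z)^2\le C\sum_{i,j}\frac{\kappa_{ij}}{\lambda_i+\lambda_j}
\end{equation}
with a universal constant, and that any set of coordinates may be left out of the sum at the cost of twice its variance (Corollary \ref{cor}). This follows from a bound for finite sums of chaoses (Theorem \ref{main}). For each covariance operator and each order, it gives the largest possible value of $W_1$ and $W_2$ at a given level of $\kappa$, up to a universal factor (Theorem \ref{sharp}). In particular the rate $\sqrt\kappa$ holds, with no dimensional factor, when the covariance is the identity of $\R^d$, and it fails for every covariance of infinite rank. Theorem \ref{four} treats $W_4$ and arbitrary chaos expansions.

The proof uses no Stein equation, and so avoids the obstruction noted in \cite{BCD}. We bound $W_2^2$ by an integral of relative entropies of Gaussian convolutions, and then compute each entropy along a second heat flow, adapted to the covariance. This change of flow produces the weights in \eqref{intro}. The resulting Fisher informations are estimated by expanding the small jumps of $F$ in Hermite polynomials and collecting the large ones in a Skorohod integral.

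The best multivariate Wasserstein bound on Poisson chaos known to us is that of Fang and Koike \cite[Theorem 2.3]{FK}. It concerns $W_1$ on $\R^d$, and for identity covariance it has order $d^{3/4}(\sum_i\kappa_{ii})^{1/2}$. For sums of independent vectors, Fang, Su, Wang and Wang \cite{FSWW} recently proved a dimension-free $W_2$ bound, which Ruan \cite{Ru} made coordinatewise. Their weight is $1/\lambda_j$ where ours is $1/(\lambda_i+\lambda_j)$, so \eqref{intro} improves on what their results give even on the first chaos. For the Poisson process in $L^2[0,1]$, the first weight yields the rate $\tau^{-1/4}$ in the intensity $\tau$, and the second yields the exact rate $(\log\tau/\tau)^{1/2}$. For fourth moment theorems on Hilbert-valued Wiener chaos, see \cite{DZ}.

Several ingredients are borrowed. The coupling in Proposition \ref{transport} is of the kind introduced in \cite{EMZ}, and the formula \eqref{cost} for its cost is in \cite[Proposition 3.1]{Ru}; see also \cite{FSWW}. The Hermite expansion of the score with truncated jumps comes from Bonis \cite{Bo}, and exchangeability is used to cancel a term of such expansions in \cite{FK,FSWW}. Inequality \eqref{bessel} is a substitute, for random covariances, of the Bessel inequality used in \cite{FSWW}. The lattice lower bound follows Zhai \cite{Za}.

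Section \ref{sec:prelim} fixes notation, Section \ref{sec:results} states the results and Section \ref{sec:proofs} proves them. Section \ref{sec:appl} contains the application. Three auxiliary lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Probability on Hilbert spaces}
Let $K$ be a real separable Hilbert space with norm $|\cdot|$. We write $\|\cdot\|$ for the Hilbert-Schmidt norm of operators and tensors, $\|\cdot\|_{S_1}$ for the trace norm and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The Wasserstein distance $W_p(X,Y)$ is the infimum of $\|X-Y\|_p$ over all couplings. It increases with $p$ and is lower semicontinuous under convergence in law. The letters $c,C$ denote positive constants, universal unless stated otherwise.

\subsection{Analysis on Poisson space}
The facts in this subsection can be found in \cite{La,DP}. Let $\eta$ be a proper Poisson random measure with $\sigma$-finite control $\mu$. Denote by $\Hc_q$ the $q$-th chaos, by $\Hc_q(K)$ its $K$-valued version and by $J_q$ the projection onto it. Let $L=-\sum_qqJ_q$, $P_t=e^{tL}$ and $D_zF=F(\eta+\delta_z)-F(\eta)$. If $F\in\Hc_q$, then $D_zF\in\Hc_{q-1}$ for almost every $z$. The domain of $D$ consists of those $F\in L^2$ with $DF\in L^2(P\otimes\mu)$.

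Define a random measure $\nu$ on the configurations $\eta'$ that differ from $\eta$ by one point:
\[
\int g(\eta')\,d\nu=\frac12\int g(\eta+\delta_z)\,\mu(dz)+\frac12\int g(\eta-\delta_z)\,\eta(dz).
\]
By Mecke's formula,
\begin{equation}\label{mecke}
\E\int g(\eta,\eta')\,d\nu=\frac12\,\E\int\big[g(\eta,\eta+\delta_z)+g(\eta+\delta_z,\eta)\big]\mu(dz),
\end{equation}
so $\eta$ and $\eta'$ are exchangeable under $\E\int d\nu$. Put $\Delta F=F(\eta')-F(\eta)$ and $\Gamma(F,H)=\int\Delta F\otimes\Delta H\,d\nu$. For real $F,H\in\dom D$,
\begin{equation}\label{dirichlet}
\mathcal E(F,H):=\E\,\Gamma(F,H)=\E\int D_zF\,D_zH\,\mu(dz)=\sum_kk\,\E[J_kF\,J_kH].
\end{equation}
If $F=I_q(f)$ and $H=I_{q'}(h)$ are in $L^4$, then by \cite[Lemma 2.4 and Proposition 2.7]{DP},
\begin{equation}\label{product}
FH=\sum_{k<q+q'}J_k(FH)+I_{q+q'}(f\widetilde\otimes h),\qquad\Gamma(F,H)=\tfrac12(L+q+q')(FH).
\end{equation}
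Finally, the adjoint $\delta$ of $D$ is defined on every $u$ for which the right side below is finite, and
\begin{equation}\label{skorohod}
\E|\delta(u)|^2\le\E\int|u_z|^2\mu(dz)+\E\iint|D_yu_z|^2\mu(dy)\mu(dz).
\end{equation}

\subsection{Fourth cumulants}
For $F\in\Hc_q(K)$ and $H\in\Hc_{q'}(K)$ in $L^4$, set
\[
\kappa(F,H)=\E|F|^2|H|^2-\E|F|^2\,\E|H|^2-2\|\E F\otimes H\|^2,\qquad\kappa(F)=\kappa(F,F).
\]
Thus $\kappa(F)=\E|F|^4-\E|Z|^4$ if $Z$ is centered Gaussian with the covariance of $F$. In any orthonormal basis $\kappa(F,H)=\sum_{i,j}\kappa(F_i,H_j)$, and each term is nonnegative by Lemma \ref{moments}.

\section{Statement of main results}\label{sec:results}

Let $X=\sum_{q=m}^NF_q$, where $m\ge1$, $F_q\in\Hc_q(K)$ and $\E|F_q|^4<\infty$, and let $n$ be the number of nonzero terms. Let $S$ be the covariance operator of $X$ and $(k_i)$ an orthonormal basis with $Sk_i=\lambda_ik_i$. Throughout, $Z$ is centered Gaussian with covariance $S$. With $F_{q,i}=\ip{F_q,k_i}$, put
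\[
\kappa_{ij}=\sum_{q,q'}\kappa(F_{q,i},F_{q',j}),\qquad
\ell(x,y)=\int_0^\infty\frac{d\sigma}{(x+\sigma)(y+\sigma)}=\frac{\log x-\log y}{x-y},
\]
where $\ell(x,x)=1/x$.

\begin{theorem}\label{main}
For every set $I\subset\{i:\lambda_i>0\}$,
\[
W_2(X,Z)^2\le300\,n^3\Big(\frac Nm\Big)^2\sum_{i,j\in I}\ell(\lambda_i,\lambda_j)\,\kappa_{ij}+2\sum_{i\notin I}\lambda_i .
\]
\end{theorem}

A Gaussian target with another covariance $S'$ adds at most $\|S^{1/2}-S'^{1/2}\|\le\|S-S'\|_{S_1}^{1/2}$ to the distance. On a single chaos the prefactor is $300$ whatever the order, and the logarithm in $\ell$ can be removed.

\begin{corollary}\label{cor}
If $X=F\in\Hc_q(K)$, then for every set $I\subset\{i:\lambda_i>0\}$,
\[
W_2(F,Z)^2\le C\sum_{i,j\in I}\frac{\kappa_{ij}}{\lambda_i+\lambda_j}+2\sum_{i\notin I}\lambda_i .
\]
If moreover $K=\R^d$ and $S$ is invertible, then $W_2(F,Z)\le18\,\|S^{-1/2}\|_{\mathrm{op}}\sqrt{\kappa(F)}$.
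\end{corollary}

\begin{remark}
The sum $\sum_{i,j}\kappa_{ij}=\sum_{q,q'}\kappa(F_q,F_{q'})$ consists of the same moment expressions as the first bound of \cite[Theorem 3]{BCD}. It cannot be replaced by $\E|X|^4-\E|Z|^4$, as it is in the second bound there, because this difference also contains terms such as $\E F_q^3F_{q'}$. Indeed, let $Y$ be Poisson with mean $\log2$. The fourth cumulant of $Y$ is positive and that of $\mathbf 1_{\{Y=0\}}$ is negative. Polynomials in $Y$ are dense in $L^4(\sigma(Y))$, so by continuity some nonzero centered polynomial in $Y$ has fourth cumulant zero. It has a finite chaos expansion and is not Gaussian.
\end{remark}

Our second result shows that the dependence on the spectrum is the right one. For $k>0$ let
\[
\Phi_S(k)=\inf_{\varepsilon>0}\Big\{\frac k\varepsilon+\sum_{\lambda_i<\varepsilon}\lambda_i\Big\}.
\]

\begin{theorem}\label{sharp}
Let $S$ be a positive trace-class operator, $q\ge1$, $k>0$ and $p\in[1,2]$. Every $F\in\Hc_q(K)$ with covariance $S$ and $\kappa(F)\le k$ satisfies
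\[
W_p(F,Z)^2\le300\,\Phi_S(k).
\]
If $\mu$ is non-atomic with infinite mass, then some such $F$ satisfies $W_p(F,Z)^2\ge c\,\Phi_S(k)$.
\end{theorem}

\begin{example}\label{ex}
For the identity of $\R^d$ we have $\Phi_S(k)=\min(k,d)$. If $\lambda_i\asymp i^{-\alpha}$ with $\alpha>1$, the optimal rate for $W_p$ as $k\to0$ is $k^{(\alpha-1)/(4\alpha-2)}$. In general $\Phi_S(\lambda_i^2)\ge\lambda_i$, so for $S$ of infinite rank no rate $o(k^{1/4})$ is possible. Taking $S=I_d/d$ and $k=1/d$ gives $\Phi_S(k)=1$. Hence a bound of the form obtained for $d_3$ in \cite{BCD}, involving only $\kappa(F)$ and $\E|F|^2$, does not hold for $W_1$.
\end{example}

The last result reaches the largest exponent that fourth moments allow, and puts no restriction on the chaos expansion.

\begin{theorem}\label{four}
Let $X=\sum_{q\ge1}F_q\in L^2(\Omega;K)$ with $F_q\in\Hc_q(K)\cap L^4$. Fix any orthonormal basis of $K$ and weights $t_i>0$ with $\sum_it_i\le1$, and set $\theta_{qq'}=\sum_{i,j}(t_it_j)^{-1/2}\kappa(F_{q,i},F_{q',j})$. Then
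\[
W_4(X,Z)^2\le C\sum_{q\ne q'}\theta_{qq'}^{1/2}+C\Big(\sum_q\theta_{qq}^{1/4}\Big)^2 .
\]
\end{theorem}

\begin{remark}
For $F\in\Hc_q(K)$, the operator $Q=\E[|F|^2F\otimes F]-\E[|Z|^2Z\otimes Z]$ is positive. Using its eigenbasis and optimizing the weights gives $W_4(F,Z)^2\le C\Tr Q^{1/2}$, the analogue on every chaos of \cite[Theorem 2.2]{FSWW}. We may also use equal weights on $k_1,\dots,k_d$, and bound the remaining part $F^\perp$ by $\E|F^\perp|^4\le\kappa(F)+3(\sum_{i>d}\lambda_i)^2$. This gives
\[
W_4(F,Z)^2\le C\Big(\sqrt{d\,\kappa(F)}+\sum_{i>d}\lambda_i\Big),\qquad d\ge1.
\]
So the rate $k^{(\alpha-1)/(4\alpha-2)}$ of Example \ref{ex} is the exact one for all $p\in[1,4]$. For general spectra we have not determined the optimal rate when $2<p\le4$. Nor do we claim that the factor $n^3(N/m)^2$ in Theorem \ref{main} is optimal.
\end{remark}

\section{Proof of main results}\label{sec:proofs}

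\subsection{Proof of Theorem \ref{main}}
Let $X$ be a centered vector of $\R^d$ with invertible covariance $S$, and let $G$ be an independent standard Gaussian vector. For a positive definite matrix $\Sigma$, let $f$ be the density of the law of $Y=X+\Sigma^{1/2}G$ with respect to that of $Z+\Sigma^{1/2}G$. Define the relative entropy $\Ent(\Sigma)=\E\log f(Y)$ and the relative score $\rho_\Sigma=\nabla\log f$. Inside an expectation, $\rho_\Sigma$ stands for $\rho_\Sigma(Y)$. The score of $Y$ is $-\E[\Sigma^{-1/2}G\mid Y]$, whence
\begin{equation}\label{score}
\rho_\Sigma(Y)=(S+\Sigma)^{-1}\E[X-S\Sigma^{-1/2}G\mid Y].
\end{equation}
We use de Bruijn's identity (see \cite{Ba}) in the following form: for $B$ positive definite,
\begin{equation}\label{bruijn}
\Ent(\Sigma)=\frac12\int_0^\infty\E\ip{B\rho_{\Sigma+vB},\rho_{\Sigma+vB}}\,dv .
\end{equation}
A linear change of variables reduces it to the usual case $B=I$. There is no term at infinity, since $0\le\Ent(\Sigma)\le\frac12\log\det(I+S\Sigma^{-1})$. Identifying scalars with multiples of the identity, set
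\[
\mathcal J(X)=\int_0^\infty r\,\E\ip{S\rho_r,\rho_r}\,dr .
\]

\begin{prop}\label{transport}
We have
\[
W_2(X,Z)^2\le4\int_0^\infty\Ent(u)\,du=2\int_0^\infty\mathcal J\big((S+\sigma)^{-1/2}X\big)\,d\sigma .
\]
\end{prop}

\begin{proof}
Let $O_t=tX+B_t$, with $B$ an independent Brownian motion, and work in the filtration of $O$. Then $\bar X_t=\E[X\mid O_t]$ is a martingale and $\beta_t=O_t-\int_0^t\bar X_s\,ds$ is a Brownian motion. Let $A_t=S(I+tS)^{-1}$. Since $A_t'=-A_t^2$, the vector $Z=\int_0^\infty A_t\,d\beta_t$ is Gaussian with covariance $S$.

Put $\phi_t=\bar X_t-A_tO_t$. Then $d(A_tO_t)=A_t\,d\beta_t+A_t\phi_t\,dt$, so the martingale $R_t=\bar X_t-\int_0^tA_s\,d\beta_s$ satisfies
\[
R_t=\phi_t+\int_0^tA_s\phi_s\,ds .
\]
Both $\E|\phi_t|^2$ and $\E|X-\bar X_t|^2$ are at most $\E|X-A_tO_t|^2=\Tr A_t\le d/t$. Hence $R_\infty=X-Z=\int_0^\infty A_t\phi_t\,dt$, the integral converging absolutely in $L^2$. By the martingale property,
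\[
\E|R_\infty|^2=\int_0^\infty\E\ip{R_t,A_t\phi_t}\,dt=\int_0^\infty\E\ip{\phi_t,A_t\phi_t}\,dt+\frac12\E|R_\infty|^2,
\]
that is,
\begin{equation}\label{cost}
\E|X-Z|^2=2\int_0^\infty\E\ip{\phi_t,A_t\phi_t}\,dt .
\end{equation}
With $u=1/t$ we have $A_t\preceq u$, and $\phi_t=u\rho_u(O_t/t)$ by \eqref{score}. So \eqref{cost} is at most $2\int_0^\infty u\,\E|\rho_u|^2du$, which equals $4\int_0^\infty\Ent(u)\,du$ by \eqref{bruijn} with $B=I$.

Now apply \eqref{bruijn} with $B=S$ and substitute $(u,v)=(r\sigma,r)$:
\[
4\int_0^\infty\Ent(u)\,du=2\int_0^\infty\!\!\int_0^\infty r\,\E\ip{S\rho_{r(S+\sigma)},\rho_{r(S+\sigma)}}\,dr\,d\sigma .
\]
The map $(S+\sigma)^{-1/2}$ turns the noise covariance $r(S+\sigma)$ into $r$ and the covariance $S$ into $S(S+\sigma)^{-1}$, and it multiplies the score by $(S+\sigma)^{1/2}$. The inner integral is therefore $\mathcal J((S+\sigma)^{-1/2}X)$.
\end{proof}

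\begin{prop}\label{fisher}
Let $X$ be as in Theorem \ref{main}, with $K=\R^d$ and $S=\operatorname{diag}(\gamma_i)$, $0<\gamma_i\le1$. Then
\[
\mathcal J(X)\le n^3\Big(\frac Nm\Big)^2\sum_{i,j}\Big(124+9\log\frac1{\gamma_i\vee\gamma_j}\Big)\kappa_{ij}.
\]
\end{prop}

\begin{proof}
Write $\kappa=\sum_{i,j}\kappa_{ij}$, $U=\sum_q(m/q)F_q$, $a=\Delta X$ and $b=\Delta U$. Fix $r>0$ and put
\[
\rho=\rho_r,\qquad\mathcal I=\E\ip{S\rho,\rho},\qquad\Pi=S(S+r)^{-1},\qquad\zeta=1\wedge\frac{|a|^2}r .
\]

\emph{Step 1: Hermite expansion.}
Conditioning on $Y=y$ reweights the law of $X$ by a decreasing function of $|X-y|$. Hence $\E[|X-y|^2\mid Y=y]\le\E|X-y|^2$, and $\rho$ grows at most linearly. The function $\psi(x)=\E\rho(x+\sqrt rG)$ is thus the sum of its Taylor series at every point, and Parseval's identity gives
\[
\E\rho_i(x+\sqrt rG)^2=\sum_{k\ge0}\frac{r^k}{k!}\|\nabla^k\psi_i(x)\|^2 .
\]
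Let $\Psi_k=\nabla^k\psi(X)$. As $\psi$ is a gradient, $\Psi_k$ is symmetric in all of its $k+1$ indices. Therefore
\begin{equation}\label{parseval}
\mathcal I=\E\ip{S\Psi_0,\Psi_0}+\sum_{k\ge1}\frac{r^k}{k!}\,\E\sum_{i_0,\dots,i_k}\frac{\gamma_{i_0}+\gamma_{i_1}}2\,\Psi_k(i_0,\dots,i_k)^2 .
\end{equation}

In this paragraph $C'$ may depend on $r$ and on the law of $X$. Parseval's identity also gives $\|\Psi_k\|\le C'(1+|X|)\sqrt{k!}\,r^{-k/2}$. Consequently $\sum_kk\|\Psi_k\||a|^k/k!\le C'(1+|X|)|a|$ when $|a|^2\le r$, and $|\psi(X+a)-\psi(X)|\le C'(1+|X|)|a|$ for all $a$. Since $X\in L^4$ and $\Gamma(X,X),\Gamma(U,U)\in L^2$, it follows that $\psi(X)\in\dom D$, and that the sums and integrals of Step 2 converge absolutely.

\emph{Step 2: integration by parts.}
By \eqref{score}, \eqref{dirichlet} and Gaussian integration by parts,
\[
m\mathcal I=m\,\E\ip{X-SG/\sqrt r,\Pi\rho(Y)}=\E\int\ip{\Pi b,\psi(X+a)-\psi(X)}\,d\nu-m\,\E\ip{\Pi S,\Psi_1}.
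\]
Split the integral using $1=\zeta+(1-\zeta)$. By \eqref{mecke}, the first part equals $\E\ip{\Pi V,\Psi_0}$, where
\[
V=\delta(u),\qquad u_z=\Big(1\wedge\frac{|D_zX|^2}r\Big)D_zU .
\]
Step 4 shows that $V$ is well defined for almost every $r$, which is all we need. From the second part we subtract
\[
\frac12\,\E\int(1-\zeta)\big\langle\Pi b,(\nabla\psi(X+a)-\nabla\psi(X))a\big\rangle\,d\nu .
\]
This is zero, because the integrand changes sign when $\eta$ and $\eta'$ are exchanged. Expanding in Taylor series at $X$, we obtain
\[
m\mathcal I=\E\ip{\Pi V,\Psi_0}+\sum_{k\ge1}\frac1{k!}\E\ip{\Pi T_k,\Psi_k},
\]
where $\Pi$ acts on the first index and
\[
T_1=\Gamma(U,X)-mS-\int\zeta\,b\otimes a\,d\nu,\qquad T_k=\Big(1-\frac k2\Big)\int(1-\zeta)\,b\otimes a^{\otimes k}d\nu\quad(k\ge2).
\]
Note that $T_2=0$ and $\E\,\Gamma(U,X)=mS$.

We apply the Cauchy-Schwarz inequality with the weights of \eqref{parseval}. Put $\omega_i=(\gamma_i+r)^{-1/2}$. The resulting dual weights satisfy
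\[
\frac{\gamma_i}{(\gamma_i+r)^2}\le\frac1{4r},\qquad
\frac{\gamma_i^2}{(\gamma_i+r)^2}\,\frac2{\gamma_i+\gamma_j}\le\frac{\gamma_i}{\gamma_i+r}\,\frac2{\gamma_i+\gamma_j+r}\le\frac{2\omega_i\omega_j}{1+r}.
\]
With $\|T\|_\omega^2=\sum\omega_{i_0}\omega_{i_1}T(i_0,\dots,i_k)^2$, this yields
\begin{equation}\label{dual}
m^2r\,\mathcal I\le\frac14\E|V|^2+\frac2{1+r}\sum_{k\ge1}\frac{r^{1-k}}{k!}\,\E\|T_k\|_\omega^2 .
\end{equation}

\emph{Step 3: the tensors.}
Write $\hat x=(S+r)^{-1/4}x$. For $A\in\{X,U\}$ and $e=\Delta A$, let $R_A=\int\zeta\,\hat e\otimes\hat e\,d\nu$. Consider $T=\int g\,b\otimes a^{\otimes k}d\nu$, where either $k=1$ and $g=\zeta$, or $k\ge3$ and $g=1-\zeta$. In both cases $g|a|^{k-1}\le r^{(k-1)/2}\zeta$. Labelling the two variables of integration by $1$ and $2$, we get
\begin{equation}\label{tensor}
\|T\|_\omega^2=\iint g_1g_2\ip{\hat b_1,\hat b_2}\ip{\hat a_1,\hat a_2}\ip{a_1,a_2}^{k-1}d\nu\,d\nu\le\frac{r^{k-1}}2\big(\|R_U\|^2+\|R_X\|^2\big).
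\end{equation}

To bound $R_A$, let $\hat\Gamma=\int\hat e\otimes\hat e\,d\nu$ and $R'=\int\zeta^2\,\hat e\otimes\hat e\,d\nu$. Then $0\preceq R'\preceq R_A$, so $\|R'\|\le\|R_A\|$. By Lemma \ref{sums}(a), $\ip{(\E\hat\Gamma)\hat x,\hat x}\le N|x|^2$ for all $x$. Using $\zeta_1\zeta_2\le(\zeta_1^2+\zeta_2^2)/2$,
\[
\|R_A\|^2=\iint\zeta_1\zeta_2\ip{\hat e_1,\hat e_2}^2d\nu\,d\nu\le\ip{R',\hat\Gamma}\le N\int\zeta^2|e|^2d\nu+\|R_A\|\,\|\hat\Gamma-\E\hat\Gamma\| .
\]
Hence
\begin{equation}\label{bessel}
\|R_A\|^2\le2N\int\zeta^2|e|^2d\nu+\|\hat\Gamma-\E\hat\Gamma\|^2 .
\end{equation}
Put $\Xi=\sum_{i,j}\kappa_{ij}\int_0^\infty\omega_i\omega_j(1+r)^{-1}dr$. Since $\int_0^\infty\zeta^2dr=2|a|^2$, parts (b) and (c) of Lemma \ref{sums} give
\[
\int_0^\infty\frac{\E\|R_A\|^2}{1+r}\,dr\le n^3N^2(16\kappa+\Xi),\qquad
\int_0^\infty\frac{\E\|\Gamma(U,X)-mS\|_\omega^2}{1+r}\,dr\le n^3N^2\,\Xi .
\]
We bound $\|T_1\|_\omega^2$ by twice the sum of the squared norms of $\Gamma(U,X)-mS$ and $\int\zeta\,b\otimes a\,d\nu$. We also have $2+\sum_{k\ge3}(1-k/2)^2/k!\le9/4$. By \eqref{tensor}, the integral over $r$ of the last term in \eqref{dual} is then at most
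\begin{equation}\label{small}
n^3N^2\Big(4\,\Xi+\frac92(16\kappa+\Xi)\Big).
\end{equation}

\emph{Step 4: the large jumps.}
The map $x\mapsto1\wedge(x^2/r)$ from $[0,\infty)$ to $L^2(dr)$ is $2$-Lipschitz, since its derivative $(2x/r)\mathbf 1_{\{r>x^2\}}$ has norm $2$. Its value at $x$ has squared norm $2x^2$. The product rule for differences therefore gives
\[
\int_0^\infty|D_yu_z|^2dr\le4|D_yD_zU|^2|D_zX|^2+8|D_zU+D_yD_zU|^2|D_yD_zX|^2 .
\]
Also $\int_0^\infty|u_z|^2dr=2|D_zX|^2|D_zU|^2$. By \eqref{skorohod} and Lemma \ref{sums}(c),(d),
\[
\int_0^\infty\E|V|^2dr\le(8+32+64)\,n^3N^2\kappa=104\,n^3N^2\kappa .
\]

Together with \eqref{dual} and \eqref{small}, this shows $m^2\mathcal J(X)\le n^3N^2(98\kappa+\frac{17}2\Xi)$. Finally, with $\gamma=\gamma_i\vee\gamma_j$, splitting the integral at $\gamma$ and at $1$ gives
\[
\int_0^\infty\frac{\omega_i\omega_j}{1+r}\,dr\le\int_0^\infty\frac{dr}{(1+r)\sqrt{r(\gamma+r)}}\le3+\log\frac1\gamma .\qedhere
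\]
\end{proof}

We can now prove Theorem \ref{main}. By passing to the limit we may assume that $I$ is finite. Couple the coordinates of $X$ and $Z$ in $I$ optimally, and take the other coordinates of $Z$ independent of everything else. These contribute $2\sum_{i\notin I}\lambda_i$, so it remains to treat the case $K=\R^I$.

For the vector $(S+\sigma)^{-1/2}X$ we have $\gamma_i=\lambda_i/(\lambda_i+\sigma)$, and $\kappa_{ij}$ is divided by $(\lambda_i+\sigma)(\lambda_j+\sigma)$. If $\lambda_i\ge\lambda_j$, then
\[
\int_0^\infty\frac{\log(1+\sigma/\lambda_i)}{(\lambda_i+\sigma)(\lambda_j+\sigma)}\,d\sigma\le\frac1{\lambda_i}\int_0^\infty\frac{\log(1+x)}{x(1+x)}\,dx=\frac{\pi^2}{6\lambda_i}\le2\,\ell(\lambda_i,\lambda_j).
\]
Propositions \ref{transport} and \ref{fisher} give the theorem with the constant $2(124+18)\le300$.\qed

\subsection{Proof of Corollary \ref{cor}}
Again we may assume that $I$ is finite. For $l\in\mathbb Z$, let $F^{l}$ be the projection of $F$ onto the $k_i$ with $i\in I$ and $2^l\le\lambda_i<2^{l+1}$. The function $\ell$ decreases in each variable, and $\ell(2^l,2^{l'})=2^{-(l+l')/2}w_{l-l'}$ with $w_h\le C(1+|h|)2^{-|h|/2}$. By Lemma \ref{moments}(d) and Young's inequality,
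\[
\sum_{i,j\in I}\ell(\lambda_i,\lambda_j)\kappa_{ij}\le3\sum_{l,l'}w_{l-l'}\sqrt{2^{-l}\kappa(F^l)}\sqrt{2^{-l'}\kappa(F^{l'})}\le C\sum_l2^{-l}\kappa(F^l).
\]
The last sum is at most $4\sum_{i,j\in I}\kappa_{ij}/(\lambda_i+\lambda_j)$, which proves the first claim. The second follows from Theorem \ref{main} and $\ell(x,y)\le1/(x\wedge y)$.\qed

\subsection{Proof of Theorem \ref{sharp}}
The upper bound is Theorem \ref{main} with $I=\{i:\lambda_i\ge\varepsilon\}$. For the lower bound we may take $p=1$ and $S\ne0$.

First we find $x_i\in[0,1]$ with $\sum\lambda_i^2x_i\le k$ and $\sum\lambda_ix_i\ge\Phi_S(k)/2$. If $\sum\lambda_i^2\le k$, take $x_i=1$ and note that $\Phi_S(k)\le\Tr S$. Otherwise there is an eigenvalue $\varepsilon$ with $\sum_{\lambda_i<\varepsilon}\lambda_i^2\le k<\sum_{\lambda_i\le\varepsilon}\lambda_i^2$. Take $x_i=1$ if $\lambda_i<\varepsilon$ and $x_i=0$ if $\lambda_i>\varepsilon$, and choose the remaining $x_i$ so that $\sum\lambda_i^2x_i=k$. Then $\sum\lambda_ix_i$ is at least $k/\varepsilon$ and at least $\sum_{\lambda_i<\varepsilon}\lambda_i$, as required. Fix a finite set $I$ on which $\lambda_ix_i>0$ and such that $\sum_{I}\lambda_ix_i\ge\Phi_S(k)/3$.

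Next we approximate a Poisson law inside $\Hc_q$. Given $v>0$ and $l\ge1$, take disjoint sets $A_{j,s}$ of measure $(v/l)^{1/q}$ and put
\[
\xi_{v,l}=v^{-1/2}\sum_{j=1}^l\prod_{s=1}^q\big(\eta(A_{j,s})-\mu(A_{j,s})\big)\in\Hc_q .
\]
This variable has variance $1$. Each moment of order at least two of a single product is asymptotic to $v/l$ as $l\to\infty$. Hence all cumulants of order at least two of $\sqrt v\,\xi_{v,l}$ tend to $v$. So $\kappa(\xi_{v,l})\to1/v$, and $\xi_{v,l}$ converges in law to a standardized Poisson variable, which lives on a lattice of mesh $v^{-1/2}$.

Let $F^{(l)}=\sum_i\sqrt{\lambda_i}\,\xi_ik_i$, where the $\xi_i$ are variables of this type built on disjoint sets. For $i\in I$ take $\xi_i=\xi_{2/x_i,l}$. For $i\notin I$ fix the $\xi_i$ so that $\sum_{i\notin I}\lambda_i^2\kappa(\xi_i)\le k/3$. Then $F^{(l)}$ has covariance $S$, and $\kappa(F^{(l)})=\sum\lambda_i^2\kappa(\xi_i)\le k$ for large $l$.

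For $i\in I$, the limit of the $i$-th coordinate lives on a lattice of mesh $h_i=(\lambda_ix_i/2)^{1/2}\le\sqrt{\lambda_i}$. Let $d_i$ be the distance from $Z_i$ to this lattice. Then $d_i\le h_i$. Also $\E d_i^2\ge ch_i^2$, because the standard normal density is bounded below on $[-1,1]$. By lower semicontinuity,
\[
\liminf_lW_1(F^{(l)},Z)\ge\E\Big(\sum_Id_i^2\Big)^{1/2}\ge\frac{\sum_I\E d_i^2}{(\sum_Ih_i^2)^{1/2}}\ge c\,\Phi_S(k)^{1/2}.
\]
Taking $F=F^{(l)}$ with $l$ large completes the proof.\qed

\subsection{Proof of Theorem \ref{four}}
By lower semicontinuity we may assume that $K=\R^d$ and that the expansion is finite. Let $T=\operatorname{diag}(t_i)$. Write $\tilde x=T^{-1/4}x$ for vectors and $\tilde A=T^{-1/4}AT^{-1/4}$ for matrices, so that $\theta_{qq'}=\kappa(\tilde F_q,\tilde F_{q'})$.

Let $\eta_0,\dots,\eta_l$ be a stationary Markov chain with transition operator $P_h$, as given by Mehler's formula \cite{La}. Consider the martingale differences
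\[
\xi_k=\sum_qe^{-q(l-k)h}\xi_k^q,\qquad\xi_k^q=F_q(\eta_k)-e^{-qh}F_q(\eta_{k-1}),\qquad1\le k\le l .
\]
Their sum is $X(\eta_l)-\sum_qe^{-qlh}F_q(\eta_0)$. As $l\to\infty$, it converges in law to $X$ and its covariance converges to $S$. We estimate the two terms in Lemma \ref{martingale}.

The conditional covariance of $\xi_k^q$ and $\xi_k^{q'}$ is $(P_h-e^{-(q+q')h})(F_q\otimes F_{q'})$, evaluated at $\eta_{k-1}$. This operator vanishes on $\Hc_{q+q'}$ and has norm at most $1-e^{-(q+q')h}$ on the lower chaoses. Using Lemma \ref{moments}(a) and summing a geometric series, we get
\[
\big(\E\|\tilde V-\E\tilde V\|^2\big)^{1/2}\le\sum_{q,q'}\theta_{qq'}^{1/2}.
\]

Now let $F=\tilde F_q$. By reversibility,
\[
\E|F(\eta_1)-F(\eta_0)|^4=(2-8e^{-qh})\E|F|^4+2\E\big[|F|^2P_h|F|^2\big]+4\E\ip{F\otimes F,P_h(F\otimes F)} .
\]
This vanishes at $h=0$, and by \eqref{jumps} its derivative there is $2\E\int|\Delta F|^4d\nu$. Lemma \ref{moments}(c) then gives $\E|\tilde\xi_k^q|^4\le8qh\,\theta_{qq}+o(h)$. By Minkowski's inequality,
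\[
\Big(\sum_k\E|\tilde\xi_k|^4\Big)^{1/4}\le\sum_q\Big(\frac{8qh\,\theta_{qq}+o(h)}{1-e^{-4qh}}\Big)^{1/4},
\]
and the right side tends to $\sum_q(2\theta_{qq})^{1/4}$ as $h\to0$. Apply Lemma \ref{martingale}, let $l\to\infty$, and then let $h\to0$.\qed

\section{Application}\label{sec:appl}

\subsection{Brownian approximation of a Poisson process}
Let $v_i=(i-\frac12)\pi$, so that the functions $e_i(t)=\sqrt2\sin(v_it)$ form an orthonormal basis of $L^2[0,1]$. Let $K_\beta$ be the Hilbert space with norm $|x|_\beta^2=\sum_iv_i^{2\beta}\ip{x,e_i}^2$. Then $K_0=L^2[0,1]$ and $|x|_1=|x'|_0$. For $0<\beta<1/2$, $K_\beta$ is the Besov-Liouville space $\mathcal I_{\beta,2}$ with an equivalent norm (see \cite{GLY}).

Let $N_\tau$ be a Poisson process of intensity $\tau\ge2$, let $X_\tau(t)=(N_\tau(t)-\tau t)/\sqrt\tau$, and let $B$ be a Brownian motion. In smooth distances, $X_\tau$ approaches $B$ at the rate $\tau^{-1/2}$ \cite{CD,BCD}. The Wasserstein rate is slower, and Corollary \ref{cor} captures it exactly.

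\begin{theorem}
In $K_\beta$, with constants depending only on $\beta$,
\[
W_2(X_\tau,B)\asymp\begin{cases}\sqrt{\log\tau/\tau},&\beta=0,\\ \tau^{\beta-1/2},&0<\beta<1/2.\end{cases}
\]
\end{theorem}

\begin{proof}
We have $\ip{X_\tau,e_i}=\tau^{-1/2}v_i^{-1}I_1(\sqrt2\cos(v_i\,\cdot))$. Hence $\lambda_i=v_i^{2\beta-2}$ and $\kappa_{ij}\le2\lambda_i\lambda_j/\tau$. Corollary \ref{cor} with $I=\{i\le\tau\}$ gives
\[
W_2(X_\tau,B)^2\le\frac C\tau\sum_{i\le\tau}i\lambda_i+2\sum_{i>\tau}\lambda_i,
\]
which is the upper bound.

For the lower bound, fix any coupling. Let $h_J$ be the normalized Haar function of a dyadic interval $J$ of length $2^{-l}\ge1/\tau$. Then $\ip{X_\tau,h_J}$ is $\tau^{-1/2}$ times the first-order integral of a tent function on $J$, and its variance is $4^{-l}/12$. Its standardization $\xi$ satisfies $|\E\xi^3|\ge c(2^l/\tau)^{1/2}$ and $\E\xi^4\le C$. For any standard normal $G$ coupled with $\xi$, we have $|\E\xi^3|=|\E(\xi^3-G^3)|\le C\|\xi-G\|_2$. Therefore
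\[
\sum_{|J|=2^{-l}}\E\ip{X_\tau-B,h_J}^2\ge\frac c\tau .
\]
For $\beta=0$, sum over all $l\le\log_2\tau$. For $\beta>0$, note that $\sum_{|J|=2^{-l}}\ip{x,h_J}^2$ is at most $|x|_0^2$, and at most $C4^{-l}|x|_1^2$ by Poincar\'e's inequality. Splitting $x$ at the frequency $2^l$ shows that it is at most $C4^{-l\beta}|x|_\beta^2$. Now take $l=\lfloor\log_2\tau\rfloor$.
\end{proof}

\section*{Appendix}

Parts (a) to (c) of the first lemma are close to estimates in \cite{DP,DVZ,BCD}. We prove them in the form we need.

\begin{lemma}\label{moments}
Let $F\in\Hc_q(\R^d)$ and $H\in\Hc_{q'}(\R^d)$ be in $L^4$.
\begin{enumerate}
\item[(a)] $\sum_{k=1}^{q+q'-1}\|J_k(F_iH_j)\|_2^2\le\kappa(F_i,H_j)$, and $\Var\Gamma(F_i,H_j)\le\frac14(q+q')^2\kappa(F_i,H_j)$.
\item[(b)] $\|\Tr\Gamma(F,F)\|_2\le q\|F\|_4^2$.
\item[(c)] $\E\int|\Delta F|^4d\nu=\E\int|D_zF|^4\mu(dz)\le4q\,\kappa(F)$.
\item[(d)] If $q=q'$, then $\kappa(F,H)\le3\sqrt{\kappa(F)\kappa(H)}$.
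\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_i,h_j$ be the kernels of $F_i,H_j$, let $\otimes_r$ denote contraction over $r$ variables, and put $c_r=q!\,q'!\binom qr\binom{q'}r$. We use two identities for symmetric kernels (see \cite{NR} and \cite[Lemma 5.1]{DVZ}), the second for $q=q'$:
\begin{align}
(q+q')!\,\|f\widetilde\otimes h\|^2&=\sum_{r=0}^{q\wedge q'}c_r\|f\otimes_rh\|^2,\label{sym1}\\
(2q)!\,\ip{f\widetilde\otimes f,h\widetilde\otimes h}&=2q!^2\ip{f,h}^2+\sum_{r=1}^{q-1}c_r\ip{f\otimes_rh,h\otimes_rf}.\label{sym2}
\end{align}
By \eqref{product} and \eqref{sym1},
\begin{equation}\label{kappa}
\kappa(F_i,H_j)=\sum_{k=1}^{q+q'-1}\|J_k(F_iH_j)\|_2^2+\sum_rc_r\|f_i\otimes_rh_j\|^2,
\end{equation}
where $1\le r\le q\wedge q'$ and $r=q$ is omitted if $q=q'$. This and the formula for $\Gamma$ in \eqref{product} give (a). Part (b) follows from $\Tr\Gamma(F,F)=\frac12(L+2q)|F|^2$.

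Take $H=F$ in \eqref{kappa} and sum over $i,j$. This gives $\kappa(F)=\mathsf A(F)+\mathsf B(F)$, where $\mathsf A(F)$ collects the projections and
\[
\mathsf B(F)=\sum_{r=1}^{q-1}c_r\sum_{i,j}\|f_i\otimes_rf_j\|^2=\sum_{r=1}^{q-1}c_r\Big\|\sum_if_i\otimes_{q-r}f_i\Big\|^2 .
\]
For $q=q'$, identity \eqref{sym2} and the Cauchy-Schwarz inequality give
\begin{equation}\label{top}
\Big|\E\big[J_{2q}|F|^2\,J_{2q}|H|^2\big]-2\|\E F\otimes H\|^2\Big|\le\sum_{r=1}^{q-1}c_r\sum_{i,j}\|f_i\otimes_rh_j\|^2\le\sqrt{\mathsf B(F)\mathsf B(H)} .
\end{equation}

For (c), we start from an algebraic identity, valid for any two pairs of reals $(x,x')$ and $(y,y')$:
\[
(\Delta x)^2(\Delta y)^2=(x^2+x'^2)(\Delta y)^2+(y^2+y'^2)(\Delta x)^2+\Delta(x^2)\Delta(y^2)-2(\Delta(xy))^2 .
\]
For $x=F_i$ and $y=F_j$, each term on the right is integrable by \eqref{product}. Moreover $\E[F_i^2\Gamma(F_j,F_j)]=q\E F_i^2F_j^2-\frac12\mathcal E(F_i^2,F_j^2)$. Integrating and summing over $i,j$, we obtain
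\begin{equation}\label{jumps}
\E\int|\Delta F|^4d\nu=4q\,\E|F|^4-2\sum_{i,j}\mathcal E(F_iF_j,F_iF_j)-\mathcal E(|F|^2,|F|^2).
\end{equation}
The first two terms equal $2\sum_{i,j,k}(2q-k)\|J_k(F_iF_j)\|_2^2$, which is at most $4q\|\E F\otimes F\|^2+4q\mathsf A(F)$. By \eqref{top},
\[
\mathcal E(|F|^2,|F|^2)\ge2q\big\|J_{2q}|F|^2\big\|_2^2\ge4q\|\E F\otimes F\|^2-2q\mathsf B(F).
\]
This proves (c).

For (d), let $\mathsf C(F)=\sum_{k=1}^{2q-1}\|J_k|F|^2\|_2^2$. Expanding the covariance of $|F|^2$ and $|H|^2$ in chaoses and using \eqref{top} gives $\kappa(F,H)\le\sqrt{\mathsf C(F)\mathsf C(H)}+\sqrt{\mathsf B(F)\mathsf B(H)}$. The same expansion with $H=F$ gives $\mathsf C(F)\le\kappa(F)+\mathsf B(F)$. Since $\mathsf B\le\kappa$, the claim follows.
\end{proof}

\begin{lemma}\label{sums}
In the notation of the proof of Proposition \ref{fisher}, let $A,B\in\{X,U\}$. Then
\begin{enumerate}
\item[(a)] $\E\,\Gamma(A,A)\preceq NS$;
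\item[(b)] $\Var\Gamma(A_i,B_j)\le n^2N^2\kappa_{ij}$;
\item[(c)] $\E\int|\Delta A|^2|\Delta B|^2d\nu=\E\int|D_zA|^2|D_zB|^2\mu(dz)\le4n^3N\kappa$;
\item[(d)] $\E\iint|D_yD_zA|^2\big(|D_zB|^2+|D_zB+D_yD_zB|^2\big)\mu(dy)\mu(dz)\le8n^3N^2\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $A$ and $B$ are combinations of the $F_q$ with coefficients in $[0,1]$. So (a) follows from \eqref{dirichlet} and (b) from Lemma \ref{moments}(a). Part (c) follows from Lemma \ref{moments}(c), since $|\Delta A|^2|\Delta B|^2\le n^3\sum_q|\Delta F_q|^4$ and $\sum_q\kappa(F_q)\le\kappa$.

For (d), note that $D_zF_q\in\Hc_{q-1}(\R^d)\cap L^4$ for almost every $z$. For such $z$, \eqref{mecke} and Lemma \ref{moments}(b) show that the expected integral over $y$ equals
\[
2\E\big[|D_zB|^2\Tr\Gamma(D_zA,D_zA)\big]\le2N\Big(\sum_q\|D_zF_q\|_4\Big)^4\le2Nn^3\sum_q\E|D_zF_q|^4 .
\]
Integrate over $z$ and use Lemma \ref{moments}(c).
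\end{proof}

The last lemma adapts the embedding argument of Heyde and Brown \cite{HB} to several dimensions. The directions are stopped one at a time, as in the projection-valued embeddings of \cite{EMZ}.

\begin{lemma}\label{martingale}
Let $\xi_1,\dots,\xi_l\in L^4$ be $\R^d$-valued martingale differences for a filtration $(\mathcal G_k)$. Let $V=\sum_k\E[\xi_k\otimes\xi_k\mid\mathcal G_{k-1}]$, and let $Z$ be centered Gaussian with covariance $S=\E V$. Let $T$ be positive definite with $\Tr T\le1$, and define tildes as in the proof of Theorem \ref{four}. Then
\[
W_4\Big(\sum_k\xi_k,Z\Big)^4\le C\,\E\|\tilde V-\tilde S\|^2+C\sum_k\E|\tilde\xi_k|^4 .
\]
\end{lemma}

\begin{proof}
Realize the law of $(\xi_k)$ by writing $\xi_k$ as a function of $\xi_1,\dots,\xi_{k-1}$ and of the increment of a Brownian motion over $[k-1,k]$. Conditioning $\sum_k\xi_k$ on the Brownian filtration gives a continuous martingale $M$ with $M_k-M_{k-1}=\xi_k$. Let $\Sigma=[M]_l$ be its bracket matrix.

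Both $\tilde\Sigma-\sum_k\tilde\xi_k\otimes\tilde\xi_k$ and, on the original space, $\sum_k\tilde\xi_k\otimes\tilde\xi_k-\tilde V$ are sums of martingale differences. The $k$-th difference has second moment at most $C\E|\tilde\xi_k|^4$. For the first sum this uses the Burkholder-Davis-Gundy inequality, whose constants do not depend on $d$. So $\E\|\tilde\Sigma-\tilde S\|^2$ is bounded by the right side of the lemma. H\"older's inequality for Schatten norms gives $\|\Sigma-S\|_{S_1}\le\|\tilde\Sigma-\tilde S\|$. It therefore suffices to prove that $W_4(M_l,Z)^4\le C\E\|\Sigma-S\|_{S_1}^2$.

Define $M'=\int\pi_t\,dM_t$, where the orthogonal projection $\pi_t$ is chosen as follows. Start from the identity. Whenever $S-[M']_t$ becomes singular on the range of $\pi_t$, remove its kernel from that range. This happens at most $d$ times, and it keeps $[M']_t\preceq S$.

The removed directions are spanned by orthonormal vectors $e_j$, removed at times $\tau_j$. Since $e_j$ lies in the range of $\pi_t$ before $\tau_j$, we have $\ip{[M]_{\tau_j}e_j,e_j}=\ip{[M']_{\tau_j}e_j,e_j}=\ip{Se_j,e_j}$. Hence
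\begin{align*}
\Tr[M-M']_l&=\sum_j\ip{(\Sigma-S)e_j,e_j}\le\|\Sigma-S\|_{S_1},\\
\Tr(S-[M']_l)&=\Tr(S-\Sigma)+\Tr[M-M']_l\le2\|\Sigma-S\|_{S_1}.
\end{align*}
Let $G$ be an independent standard Gaussian vector and put $Z=M'_l+(S-[M']_l)^{1/2}G$. For each $u\in\R^d$, the process $\exp(\mathrm i\ip{u,M'_t}+\frac12\ip{[M']_tu,u})$ is a bounded martingale. So $Z$ is centered Gaussian with covariance $S$. The Burkholder-Davis-Gundy inequality and the two trace bounds give $\E|M_l-Z|^4\le C\E\|\Sigma-S\|_{S_1}^2$.
\end{proof}

\end{document}
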